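\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Eigenvalue bounds and almost splitting]{Optimal lower bounds for the eigenvalues of the drifted Laplacian and almost splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,e^{-f}dv)$ be a complete smooth metric measure space with $\ric_f\ge g$. Cheng and Zhou proved that if the $k$-th nonzero eigenvalue $\lambda_k$ of the drifted Laplacian equals $1$, then $k\le n$ and $M$ splits off a $k$-dimensional Gaussian space. We make both conclusions quantitative, with no further assumption on $f$. First, for all $k>n\ge2$ we show that the infimum of $\lambda_k-1$ over all such spaces is comparable, with universal constants, to
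\[
\frac{k-n}{k}\cdot\frac{\log k}{\log(1+n/\log k)},
\]
and we find its exact asymptotics in three ranges of $k$. In particular the infimum of $\lambda_{n+1}$ is $1+(1+o(1))/n$. Secondly, if $k\le n$ and $\lambda_k$ is close to $1$, we show that $M$ is close to a product with the Gaussian space, with an explicit rate.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Lichnerowicz and Obata, the round sphere is the unique minimizer of the first nonzero eigenvalue of the Laplacian among closed $n$-manifolds with a given positive lower bound on the Ricci curvature. We are concerned with the weighted counterpart of this fact. Let $(M^n,g,e^{-f}dv)$ be a complete connected smooth metric measure space, with drifted Laplacian $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ and Bakry-\'Emery Ricci curvature $\ric_f=\ric+\nabla^2f$. Throughout the paper we assume
\begin{equation}\label{eq-ric}
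\ric_f\ge g.
\end{equation}
The case $\ric_f\ge\frac a2g$, $a>0$, follows by scaling, which multiplies all eigenvalues by $\frac a2$.

Under \eqref{eq-ric} the weighted volume is finite \cite{Mo}, and we normalize $f$ so that $d\mu=e^{-f}dv$ is a probability measure. The spectrum of $-\Delta_f$ is discrete \cite{HN}. We list it with multiplicity as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. By Bakry-\'Emery \cite{BE}, $\lambda_1\ge1$. Denote by $\GG^k$ the Euclidean space $\rr^k$ with the standard Gaussian measure $\gamma_k$. The case of equality was settled in \cite{CZ}.

\begin{theorem}[Cheng-Zhou]\label{th-cz}
If \eqref{eq-ric} holds and $\lambda_k=1$, then $k\le n$ and $M$ is isomorphic to a product $\Sigma^{n-k}\times\GG^k$.
\end{theorem}

Theorem \ref{th-cz} raises two questions. How far from $1$ must $\lambda_k$ be when $k>n$? And is $M$ close to a product when $k\le n$ and $\lambda_k$ is only close to $1$? For the first question, put
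\[
\Lambda(n,k)=\inf\big\{\lambda_k:\ (M^n,g,e^{-f}dv)\text{ satisfies \eqref{eq-ric}}\big\}.
\]
Thus $\Lambda(n,k)=1$ for $k\le n$. For $k>n$, Theorem \ref{th-cz} does not exclude $\Lambda(n,k)=1$. Three families of spaces compete for the infimum (see Section \ref{sec-examples}).

\begin{example}\label{ex-sphere}
Products of spheres. If $d\ge2$ and $jd\le n$, then the space $\big(\mathbb S^d(\sqrt{d-1})\big)^j\times\GG^{n-jd}$ has $\lambda_{n+j}\le1+\frac1{d-1}$.
\end{example}

\begin{example}\label{ex-gauss}
The Gaussian space $\GG^n$. Here $\lambda_k\le m$, for an integer $m$, if and only if $k<\binom{n+m}{m}$.
\end{example}

\begin{example}\label{ex-hyp}
The hyperbolic space of curvature $-\frac1{n-1}$, where $f$ is the squared distance from a point, plus a constant. Here $\lambda_k\le(1+o(1))\frac{(\log k)^2}{n-1}$ as $k\to\infty$.
\end{example}

Our main result says that, up to a universal constant, no space does better than these examples and their products. For $k>n\ge 2$ set
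\[
h(n,k)=\frac{\log k}{\log\left(1+\frac{n}{\log k}\right)}.
\]

\begin{theorem}\label{th-main}
There is a universal constant $C$ such that, for all $k>n\ge2$,
\begin{equation}\label{eq-main}
\frac1{80}\,\frac{k-n}{k}\,h(n,k)\ \le\ \Lambda(n,k)-1\ \le\ C\,\frac{k-n}{k}\,h(n,k).
\end{equation}
Moreover, every space satisfying \eqref{eq-ric} has
\begin{equation}\label{eq-gap}
\lambda_k\ge1+\frac{k-n}{2k}\qquad\text{for all }k>n.
\end{equation}
\end{theorem}

In three ranges of $k$ we also obtain the sharp constant. Here $a\sim b$ means $a/b\to1$.

\begin{theorem}\label{th-asym}
Let $k>n\ge2$.
\begin{enumerate}
\item[(i)] If $k/n\to1$, then $\Lambda(n,k)-1\sim\frac{k-n}{n}$. In particular the round sphere asymptotically minimizes $\lambda_{n+1}-1$ as $n\to\infty$.
\item[(ii)] One always has $\Lambda(n,k)\ge2-\frac{2}{\log(k/n)}$. If $k/n\to\infty$ and $k\le\frac{n(n+3)}2$, then $\Lambda(n,k)\to2$.
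\item[(iii)] If $\frac{\log k}{\log n}\to\infty$ and $\frac{\log k}{n}\to0$, then $\Lambda(n,k)\sim h(n,k)\sim\lambda_k(\GG^n)$.
\item[(iv)] For fixed $n$,
\[
\frac1{4n}\le\liminf_{k\to\infty}\frac{\Lambda(n,k)}{(\log k)^2}\le\limsup_{k\to\infty}\frac{\Lambda(n,k)}{(\log k)^2}\le\frac1{n-1}.
\]
\end{enumerate}
\end{theorem}

For low eigenvalues we study the Gram matrix of the gradients of $k$ eigenfunctions. It has mean $I$ and rank at most $n$, and we compare two ways of following it along the heat flow. For high eigenvalues we prove the following bound on the heat trace $Z(t)=\sum_{i\ge0}e^{-t\lambda_i}$.

\begin{theorem}\label{th-trace}
Suppose \eqref{eq-ric} holds. Let $t>0$ and $\sigma=(e^t-1)^{-1/2}$. Then
\[
\log Z(t)\le n\sigma^2\Big(1+\min\Big\{8\sigma,\frac2\sigma\Big\}\Big)\le\frac{5n}{e^t-1}.
\]
\end{theorem}

As $t\to\infty$ the first bound is asymptotic to $ne^{-t}$, which is the behavior of $\GG^n$. As $t\to0$ the order $n/t$ is attained by Example \ref{ex-hyp}.

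We turn to the second question. For metric spaces $(X_i,d_i)$ with probability measures $m_i$, $i=1,2$, we use the distortion distance of Gromov-Wasserstein type (see \cite{S})
\[
\mathbf D(X_1,X_2)=\inf_\pi\iint\big|d_1^2(x_1,y_1)-d_2^2(x_2,y_2)\big|\,d\pi(x_1,x_2)\,d\pi(y_1,y_2),
\]
where $\pi$ ranges over the couplings of $m_1$ and $m_2$. Products carry the product measure and the Pythagorean distance.

\begin{theorem}\label{th-split}
Suppose \eqref{eq-ric} holds, $1\le k\le n$ and $\lambda_k\le1+\epsilon$ with $0<\epsilon\le1$. Then there is a metric measure space $Y$ such that
\[
\mathbf D(M,Y\times\GG^k)\le C(n)\,\epsilon^{\frac{2}{k+4}}.
\]
If $k=n$, then $\mathbf D(M,\GG^n)\le C(n)\sqrt\epsilon$.
\end{theorem}

The main tool is a segment inequality in the style of Cheeger-Colding \cite{CC}. In contrast with the weighted versions in \cite{J,WZ}, it requires no bound on $f$ or $\nabla f$.

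Let us compare these results with earlier work. Gigli-Ketterer-Kuwada-Ohta \cite{GKKO} extended the splitting in Theorem \ref{th-cz} to $\mathrm{RCD}(1,\infty)$ spaces. Its stability was proved for measures on flat $\rr^n$ by De Philippis-Figalli \cite{DF} and Courtade-Fathi \cite{CF}, and for shrinking Ricci solitons by Li-Zhang-Zhang \cite{LZZ}. In curved spaces, Mai-Ohta \cite{MO} and Bertrand-Fathi \cite{BF} obtained dimension-free estimates showing that a suitable function on $M$ has a nearly Gaussian distribution. Theorem \ref{th-split} controls the distance function of $M$ itself.

For higher eigenvalues, E. Milman \cite{Mi} asked whether $\lambda_k\ge\lambda_k(\GG^n)$. He proved this when $g$ is the Euclidean metric and noted that it fails on the sphere. Counterexamples diffeomorphic to $\rr^n$ were found by Aryan \cite{A} for $k=n+1$, $n\ge4$, and by Dudarov-Mikulincer \cite{DM}, whose surface has $\lambda_k$ of order $\sqrt k/(\log k)^{1/4}$. Example \ref{ex-hyp} grows far more slowly, and Theorem \ref{th-main} shows that its growth is the slowest possible. The lower bounds of F.-Y. Wang and Milman (see \cite{Mi}) depend on concentration properties of the distance function, and those of He \cite{He} for solitons depend on volume growth. We know of no earlier bound beyond $\lambda_k\ge1$ that depends on $n$ and $k$ alone. Corollary \ref{cor-milman} below shows that Milman's comparison does hold, up to a universal factor, for $k\le e^{n/2}$.

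\begin{remark}
Some points remain open. We do not know the exact value of $\Lambda(n,n+1)$ or the sharp constant in Theorem \ref{th-asym}(iv). We do not claim that the exponents in Theorem \ref{th-split} are optimal, or that $Y$ satisfies a curvature bound. Also, the factor $\frac12$ in \eqref{eq-gap} cannot simply be removed, despite Theorem \ref{th-asym}(i) and (ii). The Cayley plane with $\ric=g$ has $n=16$ and $\lambda_{26}=\frac43<1+\frac{10}{26}$ (see \cite{Be}).
\end{remark}

The paper is arranged as follows. Section \ref{sec-prelim} collects known facts. Section \ref{sec-low} treats the low eigenvalues, and Section \ref{sec-trace} proves Theorem \ref{th-trace}. Theorems \ref{th-main} and \ref{th-asym} are proved in Section \ref{sec-examples} and Theorem \ref{th-split} in Section \ref{sec-split}. The Appendix contains a proof of Proposition \ref{prop-matrix}.

\section{Heat semigroup and entropy inequalities}\label{sec-prelim}

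Unless otherwise indicated, integrals and $L^p$ norms are taken with respect to $\mu$. We write $\|\cdot\|$ for the $L^2$ norm and $\bar u=\int u$. For matrices, $|\cdot|$ is the Hilbert-Schmidt norm. Let $P_t=e^{t\Delta_f}$, and let $p_t(x,y)$ be its kernel with respect to $\mu$. For a probability density $\rho$ put
\[
\Ent(\rho)=\int\rho\log\rho,\qquad J(\rho)=4\int|\nabla\sqrt\rho|^2.
\]
The following consequences of \eqref{eq-ric} are standard \cite[Chapters 3--5]{BGL}:
\begin{gather}
\|P_tu-\bar u\|\le e^{-t}\|u-\bar u\|,\qquad \|P_tu\|_{4}\le\|u\|\quad\text{if }e^{2t}\ge3,\label{eq-hyper}\\
|\nabla P_tu|\le e^{-t}P_t|\nabla u|\quad\text{for }u\in H^1(M,\mu),\label{eq-grad}\\
\Ent(\rho)\le\tfrac12J(\rho),\label{eq-lsi}\\
\frac{e^{2t}-1}{2}\,\frac{|\nabla P_t\psi|^2}{P_t\psi}\le P_t(\psi\log\psi)-P_t\psi\log P_t\psi.\label{eq-rlsi}
\end{gather}
The last one is the reverse logarithmic Sobolev inequality, which we use for $0\le\psi\in C_0^\infty(M)$, $\psi\not\equiv0$.

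Call a density \emph{regular} if it is the sum of a positive constant and a nonnegative function in $C_0^\infty(M)$. For such $\rho$, the function $\rho_t=P_t\rho$ is bounded away from zero, and $\rho_t$, $\partial_t\rho_t$ and their gradients are bounded. The Bochner formula, integrated against cutoff functions, gives $\nabla^2\log\rho_t\in L^2$ and the Bakry-\'Emery relations
\begin{equation}\label{eq-diss}
\frac d{dt}\Ent(\rho_t)=-J(\rho_t),\qquad
-\frac12\frac d{dt}J(\rho_t)\ge J(\rho_t)+\int\rho_t|\nabla^2\log\rho_t|^2 .
\end{equation}
Similarly, an eigenfunction $u$ with eigenvalue $\lambda$ satisfies \cite[Section 3]{CZ}
\begin{equation}\label{eq-hess}
\|\nabla^2u\|^2\le(\lambda-1)\|\nabla u\|^2.
\end{equation}

We also need entropy for matrix-valued functions. If $A$ is an $L^2$ function with values in the nonnegative symmetric $k\times k$ matrices, let $P_t$ act entrywise and set
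\[
\Ent(A)=\int\tr(A\log A)-\tr(\bar A\log\bar A).
\]
This is the integral of the quantum relative entropy of $A$ with respect to $\bar A$. The relative entropy is jointly convex \cite{Li} and homogeneous of degree one, so
\begin{equation}\label{eq-subadd}
\Ent(A+B)\le\Ent(A)+\Ent(B).
\end{equation}
The following matrix version of the Bakry-\'Emery theorem is due to Li-Junge-LaRacuente \cite{LJL}. The Appendix gives a proof in our setting.

\begin{prop}\label{prop-matrix}
Under \eqref{eq-ric}, $\Ent(P_tA)\le e^{-2t}\Ent(A)$ for all $t\ge0$.
\end{prop}

\section{Estimates for the low eigenvalues}\label{sec-low}

Fix $k\ge1$. Choose eigenfunctions $u_1,\dots,u_k$ for $\lambda_1,\dots,\lambda_k$ whose gradients are orthonormal in $L^2$, and put
\[
G=\big(\langle\nabla u_i,\nabla u_l\rangle\big)_{i,l=1}^k,\qquad D=\operatorname{diag}(\lambda_i-1),\qquad\epsilon=\lambda_k-1.
\]
Then $G\ge0$, $\bar G=I$, $0\le D\le\epsilon I$, and $G(x)$ has rank at most $n$ at every point. By \eqref{eq-grad}, $|\nabla u_i|\le e^{\epsilon t}P_t|\nabla u_i|$. Hence \eqref{eq-hyper} gives
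\begin{equation}\label{eq-L4}
\|\nabla u_i\|_4\le3^{\epsilon/2},\qquad\|u_i\|_4\le3^{\lambda_i/2},\qquad\|G\|\le3^\epsilon k.
\end{equation}

\begin{lemma}\label{lem-gram}
The matrix $G_t=e^{tD}(P_tG)e^{tD}$ is pointwise nondecreasing in $t$, and
\begin{equation}\label{eq-var}
\|G\|^2-k=\|G-I\|^2\le2\epsilon\|G\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $b\in\rr^k$ let $u=\sum b_ie^{(\lambda_i-1)t}u_i$, so that $P_tu=e^{-t}\sum b_iu_i$. By \eqref{eq-grad}, $|\nabla P_tu|^2\le e^{-2t}P_t|\nabla u|^2$, which reads $\langle Gb,b\rangle\le\langle G_tb,b\rangle$. Applying $P_s$ to $G\le G_t$ and multiplying by $e^{sD}$ on both sides, we get $G_s\le G_{s+t}$.

Since $0\le G\le G_t$, \eqref{eq-hyper} yields
\[
\|G\|^2\le\|G_t\|^2\le e^{4\epsilon t}\|P_tG\|^2\le e^{4\epsilon t}\big(k+e^{-2t}\|G-I\|^2\big).
\]
The two ends agree at $t=0$. Differentiating there gives \eqref{eq-var}.
\end{proof}

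\begin{prop}\label{prop-low}
If $k>n$, then
\[
\lambda_k\ge1+\frac{k-n}{2k}\qquad\text{and}\qquad\lambda_k\ge2-\frac2{\log(k/n)}.
\]
\end{prop}

\begin{proof}
The rank condition gives $\|G\|^2\ge\frac1n\int(\tr G)^2\ge k^2/n$. By \eqref{eq-var}, $2\epsilon\ge1-k/\|G\|^2\ge1-n/k$. This is the first inequality.

For the second we may assume $\epsilon<1$. Let $\phi(x)=x\log x$. The rank condition and Jensen's inequality give
\[
\Ent(G)=\int\tr\phi(G)\ge n\int\phi\Big(\frac{\tr G}n\Big)\ge k\log\frac kn.
\]
By Lemma \ref{lem-gram}, $P_{1/2}G\ge e^{-D/2}Ge^{-D/2}$. The last matrix has the same eigenvalues as $G^{1/2}e^{-D}G^{1/2}\ge e^{-\epsilon}G$. So the ordered eigenvalues of $P_{1/2}G$ dominate those of $e^{-\epsilon}G$. Note that $\phi(y)\ge\phi(x)-1/e$ whenever $y\ge x\ge0$. Using Proposition \ref{prop-matrix}, we obtain
\[
e^{-1}\Ent(G)\ge\Ent(P_{1/2}G)\ge\int\tr\phi(e^{-\epsilon}G)-\frac ke\ge e^{-\epsilon}\Ent(G)-\frac{2k}e.
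\]
Hence $(1-\epsilon)\Ent(G)\le(e^{1-\epsilon}-1)\Ent(G)\le2k$, and the claim follows.
\end{proof}

When $k/n$ is close to $1$, the next proposition recovers the factor $2$ lost in the first inequality. The idea is to apply Proposition \ref{prop-matrix} to the nonnegative matrix $G_T-G$, which has small mean but is close to the identity on the kernel of $G$.

\begin{prop}\label{prop-sharp}
Along any sequence of spaces satisfying \eqref{eq-ric} and indices $k>n$ with $k/n\to1$,
\[
\liminf\frac{k(\lambda_k-1)}{k-n}\ge1.
\]
\end{prop}

\begin{proof}
Put $j=k-n$. Terms with $\epsilon k>j$ need no argument, so we assume $\epsilon k\le j$. Then $\epsilon\to0$, and $\epsilon>0$ by Proposition \ref{prop-low}. Fix $\tau>0$ and an integer $N\ge1$, and let $T=N\tau$. The symbols $o$ and $O$ refer to the sequence, with $\tau$ and $N$ fixed.

By \eqref{eq-var}, eventually $\|G-I\|^2\le3\epsilon k$. So eventually, for $0\le t\le T$,
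\begin{equation}\label{eq-Gt}
\|G_t-I\|\le e^{(2\epsilon-1)t}\|G-I\|+(e^{2\epsilon t}-1)\sqrt k\le2e^{-t}\sqrt{\epsilon k}.
\end{equation}
Define
\[
A=G_T-G,\qquad B_i=e^{i\tau D}(G_\tau-G)e^{i\tau D}\quad(0\le i<N).
\]
These matrices are nonnegative by Lemma \ref{lem-gram}. Since $P_{i\tau}B_i=G_{(i+1)\tau}-G_{i\tau}$, we have $A=\sum_iP_{i\tau}B_i$. We estimate $\Ent(A)$ from both sides.

First, $\tr\bar B_i=\tr\big(e^{2i\tau D}(e^{2\tau D}-I)\big)\le(2\tau+o(1))\epsilon k$, and $\|B_i\|^2=O(\epsilon k)$ by \eqref{eq-Gt}. The scalar inequalities $x\log x\le x^2$ and $-x\log x\le x\log\frac1\epsilon+\epsilon$ give
\[
\Ent(B_i)\le\|B_i\|^2+\tr\bar B_i\,\log\tfrac1\epsilon+\epsilon k\le(2\tau+o(1))\,\epsilon k\log\tfrac1\epsilon.
\]
By \eqref{eq-subadd} and Proposition \ref{prop-matrix},
\begin{equation}\label{eq-upper}
\Ent(A)\le\sum_{i=0}^{N-1}e^{-2i\tau}\Ent(B_i)\le\frac{2\tau+o(1)}{1-e^{-2\tau}}\,\epsilon k\log\tfrac1\epsilon.
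\end{equation}

Next, $\bar A=e^{2TD}-I\le\eta I$ with $\eta=e^{2T\epsilon}-1$, so $\Ent(A)\ge\int\tr\big(A\log(A/\eta)\big)$. Let $S(x)$ be the sum of the $j$ largest eigenvalues of $A(x)$. For these eigenvalues use $y\log(y/\eta)\ge y\log\frac1\eta-1$, and for the others use $y\log(y/\eta)\ge-\eta$. This gives
\[
\Ent(A)\ge\log\tfrac1\eta\int S-j-\eta k.
\]
If $\Pi$ is the orthogonal projection onto a $j$-dimensional subspace of $\ker G(x)$, then at $x$
\[
S\ge\tr(\Pi A)=\tr(\Pi G_T)\ge j-\sqrt j\,|G_T-I|.
\]
By \eqref{eq-Gt} and $\epsilon k\le j$, we get $\int S\ge(1-2e^{-T})j$. Also $\eta k=O(j)$ and $\log\frac1\eta\sim\log\frac1\epsilon$. Therefore
\begin{equation}\label{eq-lower}
\Ent(A)\ge\big(1-2e^{-T}-o(1)\big)\,j\log\tfrac1\epsilon.
\end{equation}
Comparing \eqref{eq-upper} and \eqref{eq-lower},
\[
\liminf\frac{\epsilon k}j\ge(1-2e^{-N\tau})\,\frac{1-e^{-2\tau}}{2\tau}.
\]
Let $N\to\infty$ and then $\tau\to0$.
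\end{proof}

\section{Heat trace estimate}\label{sec-trace}

Let $\varphi\ge0$ be a symmetric function on $M\times M$ with $\iint\varphi^2=1$, and let $\rho(x)=\int\varphi^2(x,y)\,d\mu(y)$. Suppose that $\varphi(x,\cdot)\in H^1(M,\mu)$ for almost every $x$. The mutual information and the energy of $\varphi$ are
\[
\mathcal I=\iint\varphi^2\log\frac{\varphi^2(x,y)}{\rho(x)\rho(y)},\qquad E=\iint|\nabla_y\varphi|^2.
\]
The following lemma is the key step. Its second bound involves the topological dimension, although $\Delta_f$ satisfies no finite-dimensional curvature-dimension condition in general. The reason is that the drift cancels in a difference of Fisher informations.

\begin{lemma}\label{lem-info}
Under \eqref{eq-ric}, $\mathcal I\le2\min\{E,\sqrt{nE}\}$.
\end{lemma}

\begin{proof}
Assume $E<\infty$. Given a finite Borel partition $\{A_i\}$ of $M$, define numbers $a_i$ and probability densities $\rho_i$ by $a_i\rho_i=\int_{A_i}\varphi^2(x,\cdot)\,d\mu(x)$, discarding the cells with $a_i=0$. Then $\rho=\sum a_i\rho_i$. By the Cauchy-Schwarz inequality, $\sqrt{\rho_i}\in H^1$ and
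\[
J(\rho)\le\sum a_iJ(\rho_i)\le4E.
\]
It is a standard property of mutual information \cite{Gr} that $\mathcal I$ is the supremum, over such partitions, of
\[
H=\int\sum a_i\rho_i\log\frac{\rho_i}\rho=\sum a_i\Ent(\rho_i)-\Ent(\rho).
\]
Since $\Ent(\rho)\ge0$, \eqref{eq-lsi} gives $H\le2E$. It remains to show that
\begin{equation}\label{eq-H}
H\le\frac{\sqrt n}2\Big(\sqrt{J(\rho)}+\sum a_i\sqrt{J(\rho_i)}\Big),
\end{equation}
because the right side is at most $2\sqrt{nE}$.

The integrand defining $H$ is bounded by a constant times $\rho$, so $H$ is continuous under $L^1$ convergence of the $\rho_i$. Approximating each $\sqrt{\rho_i}$ in $H^1$, we may thus assume that the $\rho_i$ are regular. Let $\rho_{i,t}=P_t\rho_i$ and $\rho_t=P_t\rho$. By \eqref{eq-diss},
\[
H=\int_0^\infty\Big(\sum a_iJ(\rho_{i,t})-J(\rho_t)\Big)dt.
\]
For the \emph{unweighted} Laplacian we have $w\Delta\log w=\Delta w-|\nabla w|^2/w$, and $\Delta\rho_t=\sum a_i\Delta\rho_{i,t}$. Hence
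\begin{equation}\label{eq-cancel}
\sum a_iJ(\rho_{i,t})-J(\rho_t)=\int\rho_t\Delta\log\rho_t-\sum a_i\int\rho_{i,t}\Delta\log\rho_{i,t}.
\end{equation}
Let $w_t$ be any one of $\rho_t$, $\rho_{i,t}$, and write $J=J(w_t)$. If $J=0$, then $w_t$ is constant. Otherwise, by $|\Delta\log w_t|^2\le n|\nabla^2\log w_t|^2$, \eqref{eq-diss} and the arithmetic-geometric mean inequality,
\[
\int w_t|\Delta\log w_t|\le\sqrt{n\big(-\tfrac12J'-J\big)}\le\sqrt n\,\frac{-J'}{4\sqrt J}=-\frac{\sqrt n}2\big(\sqrt J\big)'.
\]
Inserting this in \eqref{eq-cancel} and integrating in $t$ proves \eqref{eq-H}.
\end{proof}

The next lemma is a consequence of \eqref{eq-rlsi}. Integral bounds of this kind for the gradient of the heat kernel, with constants depending only on $n$, play a central role in Bamler's work on super Ricci flows \cite{Ba}.

\begin{lemma}\label{lem-subg}
Let $x\in M$, $s>0$, $\sigma^2=(e^{2s}-1)^{-1}$ and $\xi(y)=\nabla_x\log p_s(x,y)$. For $0<\beta<1$,
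\[
\int\exp\Big(\frac{\beta|\xi(y)|^2}{2\sigma^2}\Big)p_s(x,y)\,d\mu(y)\le(1-\beta)^{-n/2}.
\]
\end{lemma}

\begin{proof}
Let $v\in T_xM$ and $\psi=\chi e^{\langle v,\xi\rangle}$, where $\chi\in C_0^\infty(M)$, $0\le\chi\le1$ and $\chi\not\equiv0$. Put $b=\nabla\log P_s\psi(x)$. At the point $x$ we have $P_s(\psi\xi)=b\,P_s\psi$, and so $P_s(\psi\log\psi)\le\langle v,b\rangle P_s\psi$. By \eqref{eq-rlsi},
\[
\log P_s\psi(x)\le\langle v,b\rangle-\frac{|b|^2}{2\sigma^2}\le\frac{\sigma^2|v|^2}2.
\]
Letting $\chi$ increase to $1$ gives $\int e^{\langle v,\xi\rangle}p_s(x,\cdot)\le e^{\sigma^2|v|^2/2}$. Now average over a centered Gaussian vector $v\in T_xM$ with covariance $\beta\sigma^{-2}I$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th-trace}.}
We first show that $Z(t)$ is finite. Let $\Omega$ be a smooth relatively compact domain, or $\Omega=M$ if $M$ is closed. Let $q_t$ be its Dirichlet heat kernel, extended by zero, and let $Z_\Omega(t)$ be its heat trace. Put $s=t/2$ and $\varphi=q_s/\sqrt{Z_\Omega(t)}$. The eigenfunction expansion gives
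\[
\iint\varphi^2=1,\qquad E=-(\log Z_\Omega)'(t).
\]
Define
\[
\mathcal K=\iint\varphi^2\log\frac{\varphi^2(x,y)}{\rho(x)\,q_s(x,y)}.
\]
This is the average, with respect to $\rho(x)d\mu(x)$, of the relative entropy of the probability density $\varphi^2(x,\cdot)/\rho(x)$ with respect to $q_s(x,\cdot)$. As $\int q_s(x,\cdot)\le1$, we have $\mathcal K\ge0$. Where $\varphi>0$,
\[
\log\frac{\varphi^2}{\rho(x)\rho(y)}=\log\frac{\varphi^2}{\rho(x)q_s}+\log\frac{\varphi^2}{\rho(y)q_s}+\log Z_\Omega.
\]
The negative part of each term is integrable against $\varphi^2$. By symmetry and Lemma \ref{lem-info},
\begin{equation}\label{eq-identity}
\log Z_\Omega+2\mathcal K=\mathcal I\le2\min\{E,\sqrt{nE}\}.
\end{equation}
Thus the decreasing function $L=\log Z_\Omega$ satisfies $(1/L)'\ge\frac1{4n}$ wherever it is positive. So $\log Z_\Omega(t)\le4n/t$. Exhausting $M$, we find $Z(t)<\infty$ for all $t>0$.

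The same computation now applies to $\Omega=M$ and $q_s=p_s$, so \eqref{eq-identity} holds with $Z$ in place of $Z_\Omega$. By symmetry, $E=\iint|\nabla_x\log p_s|^2\varphi^2$. For each $x$, apply the variational inequality for relative entropy to the function $\beta|\xi|^2/(2\sigma^2)$, use Lemma \ref{lem-subg}, and average in $x$. We get
\[
\frac{\beta E}{\sigma^2}\le2\mathcal K-n\log(1-\beta)\le2\mathcal K+\frac{n\beta}{1-\beta}.
\]
Write $E=n\sigma^2\omega^2$ with $\omega>0$. If $\omega>1$, the choice $\beta=1-1/\omega$ gives $2\mathcal K\ge n(\omega-1)^2$. So in all cases \eqref{eq-identity} implies
\begin{equation}\label{eq-master}
\frac1n\log Z(t)+(\omega-1)_+^2\le2\min\{\sigma^2\omega^2,\sigma\omega\}.
\end{equation}
The maximum of $2\sigma\omega-(\omega-1)_+^2$ over $\omega$ is $\sigma^2+2\sigma$. Hence
\begin{equation}\label{eq-smallt}
\log Z(t)\le n(\sigma^2+2\sigma).
\end{equation}
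This is the assertion when $\sigma\ge\frac12$.

For $\sigma\le\frac12$ we use \eqref{eq-master} differently. Put $\theta=(\omega-1)_+$. Since $Z\ge1$, we have $\theta\le\sqrt2\,\sigma(1+\theta)$ and $\theta^2\le2\sigma(1+\theta)$. Using the first inequality if $\theta\le\sqrt2$ and the second otherwise, we get $\theta\le c\sigma$ with $c=2+\sqrt2$. Therefore, for all $t>0$,
\[
-(\log Z)'(t)\le n\sigma^2(1+c\sigma)^2.
\]
Now $\log Z(t)\to0$ as $t\to\infty$, and $\sigma(t+r)\le e^{-r/2}\sigma(t)$ for $r\ge0$. Integrating over $[t,\infty)$ gives
\[
\log Z(t)\le n\sigma^2\Big(1+\frac43c\sigma+\frac12c^2\sigma^2\Big),
\]
which is at most $n\sigma^2(1+8\sigma)$ when $\sigma\le\frac12$. Finally, $\min\{8\sigma,2/\sigma\}\le4$.
\qed

\section{Optimal bounds for all eigenvalues}\label{sec-examples}

In this section $k>n\ge2$, $\ell=\log k$ and $h=h(n,k)$. Since $\ell\ge\log(n+1)>1$, we have $h\ge1$. Also $h\ge\ell^2/n$. We begin with the upper bounds provided by the examples.

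\smallskip
\noindent{\it Products of spheres.} The sphere $\mathbb S^d(\sqrt{d-1})$ has $\ric=g$, and its first nonzero eigenvalue $\frac d{d-1}$ has multiplicity $d+1$. So the space in Example \ref{ex-sphere} has at least $j(d+1)+(n-jd)=n+j$ nonzero eigenvalues not exceeding $\frac d{d-1}$. If $j=k-n\le n/2$, take $d=\lfloor n/j\rfloor\ge2$. Then
\begin{equation}\label{eq-ub1}
\Lambda(n,k)-1\le\frac1{\lfloor n/j\rfloor-1}\le\frac{3j}n.
\end{equation}

\smallskip
\noindent{\it The Gaussian space.} The count in Example \ref{ex-gauss} is that of the Hermite polynomials of degree at most $m$. Suppose $\ell\le n/2$, so that $h<\ell$. The function $m\mapsto m\log(1+n/m)$ is increasing. Hence for $m=\lceil h\rceil$,
\[
\log\binom{n+m}m\ge m\log\Big(1+\frac nm\Big)\ge h\log\Big(1+\frac nh\Big)>\ell.
\]
Therefore
\begin{equation}\label{eq-ub2}
\Lambda(n,k)\le\lambda_k(\GG^n)\le\lceil h\rceil\qquad\text{if }\ell\le n/2.
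\end{equation}

\smallskip
\noindent{\it Hyperbolic spaces.} In Example \ref{ex-hyp}, let $r$ be the distance from the base point. Then $\ric=-g$ and $\nabla^2f\ge2g$, so \eqref{eq-ric} holds. For $w\in C_0^\infty$ and $u=e^{f/2}w$, we have $\int u^2d\mu=\int w^2dv$ and
\begin{align*}
\int|\nabla u|^2d\mu&=\int\Big(|\nabla w|^2+\big(\tfrac14|\nabla f|^2-\tfrac12\Delta f\big)w^2\Big)dv\\
&\le\int\big(|\nabla w|^2+r^2w^2\big)dv.
\end{align*}
For $R\ge2$ the ball $\{r<R\}$ contains at least $c_ne^{\sqrt{n-1}R}$ disjoint unit balls. Each of them supports a function $u$ with Rayleigh quotient at most $R^2+C_n$. By the min-max principle, for all $i\ge1$,
\begin{equation}\label{eq-ub3}
\lambda_i\le\frac{(\log i+C_n)^2}{n-1}+C_n.
\end{equation}
In particular the two-dimensional example has $\lambda_{q-1}\le C_0(\log q)^2$ for all $q\ge2$, with $C_0$ universal.

Suppose $\ell\ge n/2$. Take the product of $p=\lfloor n/2\rfloor\ge n/3$ copies of this surface, and one more factor $\GG^1$ if $n$ is odd. Let $q=\lfloor e^{\ell/p}\rfloor+1$. Then $q^p>k$, and $\log q\le2\ell/p$ because $\ell\ge p$. Products of eigenfunctions give $q^p$ eigenvalues not exceeding $pC_0(\log q)^2$. Hence
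\begin{equation}\label{eq-ub4}
\Lambda(n,k)\le\frac{12C_0\ell^2}n\le12C_0h\qquad\text{if }\ell\ge n/2.
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{th-main}.}
Inequality \eqref{eq-gap} is part of Proposition \ref{prop-low}. Since $ke^{-t\lambda_k}\le Z(t)$,
\begin{equation}\label{eq-count}
\lambda_k\ge\frac{\ell-\log Z(t)}t.
\end{equation}
For $0<\delta<1$ choose $t$ with $5n/(e^t-1)=\delta\ell$. Theorem \ref{th-trace} gives
\begin{equation}\label{eq-delta}
\lambda_k\ge\frac{(1-\delta)\ell}{\log\big(1+\frac{5n}{\delta\ell}\big)}.
\end{equation}
Taking $\delta=\frac12$ and using $\log(1+10x)\le10\log(1+x)$, we get $\lambda_k\ge h/20$. If $h\ge40$, this yields $\lambda_k-1\ge h/40$. If $h\le40$, \eqref{eq-gap} yields $\lambda_k-1\ge\frac{k-n}k\cdot\frac h{80}$. This proves the lower bound in \eqref{eq-main}.

If $k\le3n/2$, the upper bound follows from \eqref{eq-ub1} and $h\ge1$. If $k>3n/2$, then $\frac{k-n}k>\frac13$, and it follows from \eqref{eq-ub2} and \eqref{eq-ub4}.
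\qed

\medskip
\noindent{\it Proof of Theorem \ref{th-asym}.}
Part (i) follows from Proposition \ref{prop-sharp} and the first inequality in \eqref{eq-ub1}. Part (ii) follows from Proposition \ref{prop-low}, since $\lambda_k(\GG^n)=2$ for $n<k\le\frac{n(n+3)}2$.

In (iii) we have $h\to\infty$ and $n/\ell\to\infty$. So for each fixed $\delta$ the right side of \eqref{eq-delta} is asymptotic to $(1-\delta)h$. Together with \eqref{eq-ub2} this proves (iii).

For (iv), use \eqref{eq-smallt} and $\sigma^2\le1/t$ in \eqref{eq-count}, with $t=2n/\ell$. This gives
\[
\lambda_k\ge\frac{\ell^2}{4n}\Big(1-\sqrt{8n/\ell}\Big).
\]
The upper bound in (iv) is \eqref{eq-ub3}.
\qed

\medskip
These estimates determine the range in which Milman's comparison holds up to a constant.

\begin{cor}\label{cor-milman}
Let $n\ge2$. Under \eqref{eq-ric}, $\lambda_k\ge\frac1{40}\lambda_k(\GG^n)$ for all $k\le e^{n/2}$. On the other hand, $\Lambda(n,k)/\lambda_k(\GG^n)\to0$ whenever $\frac{\log k}n\to\infty$.
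\end{cor}

\begin{proof}
The first claim is clear for $k\le n$. For $k>n$ it follows from $\lambda_k\ge h/20$ and \eqref{eq-ub2}. For the second, $\binom{n+m}n\le e^n(1+m/n)^n$ gives $\lambda_k(\GG^n)\ge n(e^{\ell/n-1}-1)$. Compare this with \eqref{eq-ub4}.
\end{proof}

\section{Segment inequality and almost splitting}\label{sec-split}

For almost every pair $(x,y)$, the points $x,y$ are distinct and not cut points of each other. Let $c_{xy}:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$. The next proof uses the Jacobian comparison familiar from optimal transport (cf.\ \cite{CMS}). The point is to contract towards both endpoints at once, so that $\ric$ and $\nabla^2f$ appear with the same weight.

\begin{prop}\label{prop-segment}
Under \eqref{eq-ric}, for every Borel function $F\ge0$ and $0<t<1$,
\[
\iint F(c_{xy}(t))\,e^{\frac{t(1-t)}2d^2(x,y)}\,d\mu(x)\,d\mu(y)\le2^{n+1}\int F\,d\mu.
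\]
\end{prop}

\begin{proof}
Write $c=c_{xy}$, $z=c(t)$ and $R(r)=\ric(\dot c(r),\dot c(r))$. Let $\mathcal J(x,y)$ be the Jacobian of $\exp_x$ at $\dot c(0)$, and put $w(s)=\frac d{ds}\log\mathcal J(x,c(s))$. The traced Riccati equation gives $w'+2w/s\le-R$. Hence $w(s)\le-s^{-2}\int_0^sr^2R(r)\,dr$, and
\[
\log\frac{\mathcal J(x,z)}{\mathcal J(x,y)}\ge\int_0^1r^2\Big(\frac1{\max\{r,t\}}-1\Big)R(r)\,dr.
\]
The same holds with $x,y$ exchanged and with $r,t$ replaced by $1-r,1-t$ in the weight.

For fixed $x$ the map $y\mapsto z$ is injective, and so is $x\mapsto z$ for fixed $y$. Their Jacobians with respect to $\mu$ are
\[
j_1=t^ne^{f(y)-f(z)}\frac{\mathcal J(x,z)}{\mathcal J(x,y)},\qquad
j_2=(1-t)^ne^{f(x)-f(z)}\frac{\mathcal J(y,z)}{\mathcal J(y,x)}.
\]
Let $\kappa(r)=\min\{r,t\}(1-\max\{r,t\})$ be the Green function of $[0,1]$. Checking the cases $r<t$ and $r>t$, we find
\[
t\,r^2\Big(\frac1{\max\{r,t\}}-1\Big)+(1-t)(1-r)^2\Big(\frac1{\max\{1-r,1-t\}}-1\Big)=\kappa(r).
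\]
Also $(1-t)f(x)+tf(y)-f(z)=\int_0^1\kappa\,\nabla^2f(\dot c,\dot c)\,dr$ and $t^t(1-t)^{1-t}\ge\frac12$. Therefore
\begin{align*}
t\log j_1+(1-t)\log j_2&\ge-n\log2+\int_0^1\kappa\,\ric_f(\dot c,\dot c)\,dr\\
&\ge-n\log2+\tfrac{t(1-t)}2d^2(x,y).
\end{align*}
It follows that $e^{t(1-t)d^2/2}\le2^n(j_1+j_2)$. By the change of variables formula, both $\int F(z)j_1\,d\mu(y)$ and $\int F(z)j_2\,d\mu(x)$ are at most $\int F$.
\end{proof}

Taking $F=1$ and $t=\frac12$ shows that all moments of $d(x,y)$ under $\mu\otimes\mu$ are bounded in terms of $n$ and their order. Also $\int_0^1d^2e^{-t(1-t)d^2/2}dt\le8$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq-seg}
\iint\Big(d(x,y)\int_0^1F(c_{xy}(t))\,dt\Big)^2d\mu(x)\,d\mu(y)\le2^{n+4}\|F\|^2.
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{th-split}.}
Below, $C$ denotes constants depending only on $n$. Let $U=(u_1,\dots,u_k)$, $G$ and $D$ be as in Section \ref{sec-low}. Then $0\le D\le\epsilon I$. By \eqref{eq-hess}, \eqref{eq-L4} and \eqref{eq-var},
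\begin{equation}\label{eq-small}
\|\nabla^2U\|+\|G-I\|\le C\sqrt\epsilon,\qquad\|U\|_4\le C.
\end{equation}
The product $\widetilde M=M\times\GG^k$ also satisfies \eqref{eq-ric}. Denote its distance by $\tilde d$, its measure by $m=\mu\otimes\gamma_k$, and its points by $p=(x,z)$, $q=(y,w)$. We construct an almost isometry of $\widetilde M$ that exchanges $U$ and $z$.

Consider the vector field
\[
X=\sum_{i=1}^k\big(z_i\nabla u_i-\lambda_iu_i\,\partial_{z_i}\big).
\]
Its divergence with respect to $m$ is $\sum(-\lambda_iz_iu_i+\lambda_iu_iz_i)=0$, so its local flow $\Phi_\theta$ preserves $m$. As $|X|\in L^1(m)$, almost every orbit has finite length on bounded time intervals. By completeness, $\Phi_\theta$ is defined almost everywhere for all $\theta$. Write
\[
\Phi=\Phi_{\pi/2}=(\Psi,\zeta),\qquad\Psi:\widetilde M\to M,\quad\zeta:\widetilde M\to\rr^k.
\]
Then $\Psi_*m=\mu$.

For a tangent vector $v$ of $\widetilde M$,
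\[
\langle\nabla_vX,v\rangle=\sum_i\big(z_i\nabla^2u_i(v,v)-(\lambda_i-1)\,du_i(v)\,dz_i(v)\big).
\]
So $|\langle\nabla_vX,v\rangle|\le F|v|^2$, where $F=|\sum z_i\nabla^2u_i|+\epsilon|\nabla U|$ satisfies $\|F\|_{L^2(m)}\le C\sqrt\epsilon$. For almost every $(p,q)$, the function $\theta\mapsto\tilde d(\Phi_\theta p,\Phi_\theta q)$ is locally Lipschitz. By Fubini's theorem, the two points are not cut points of each other for almost every $\theta$. At such times the first variation formula bounds the derivative in absolute value by $\tilde d\int_0^1F(c(t))\,dt$, where $c$ is the geodesic joining them. Since $\Phi_\theta$ preserves $m$, \eqref{eq-seg} on $\widetilde M$ gives
\begin{equation}\label{eq-isom}
\big\|\tilde d(\Phi p,\Phi q)-\tilde d(p,q)\big\|_{L^2(m\otimes m)}\le C\sqrt\epsilon.
\end{equation}
Along the flow,
\[
\frac d{d\theta}(U,z)=(z,-U)+\big((G-I)z,\,-DU\big).
\]
The first term generates a rotation. The second has $L^2(m)$ norm at most $C\sqrt\epsilon$, by \eqref{eq-small}. By Duhamel's formula,
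\begin{equation}\label{eq-swap}
\|\zeta(p)+U(x)\|_{L^2(m)}\le C\sqrt\epsilon.
\end{equation}

Now define
\begin{align*}
e(p,q)&=\big|\tilde d(\Phi p,\Phi q)-\tilde d(p,q)\big|+|\zeta(p)+U(x)|+|\zeta(q)+U(y)|,\\
W(x,y)&=d^2(x,y)-|U(x)-U(y)|^2.
\end{align*}
By \eqref{eq-isom} and \eqref{eq-swap}, $\|e\|_{L^2(m\otimes m)}\le C\sqrt\epsilon$. Since $\tilde d^2(\Phi p,\Phi q)=d^2(\Psi p,\Psi q)+|\zeta(p)-\zeta(q)|^2$, we have the pointwise estimate
\begin{equation}\label{eq-point}
\big|d^2(\Psi p,\Psi q)-W(x,y)-|z-w|^2\big|\le e\big(e+2\tilde d(p,q)+2|U(x)-U(y)|\big).
\end{equation}
Integrating gives an approximate Pythagorean formula:
\begin{equation}\label{eq-pyth}
\iint\big|d^2(\Psi p,\Psi q)-W(x,y)-|z-w|^2\big|\,dm(p)\,dm(q)\le C\sqrt\epsilon.
\end{equation}

It remains to replace $W$ by the square of a true distance. Let $L=\lceil\epsilon^{-1/(k+4)}\rceil$, and divide $[0,1]^k$ into $L^k$ congruent cubes. For one of these cubes $Q$, the integral of $e^2$ over $\{z,w\in Q\}$ is at most $CL^{-k}\epsilon$. Let $\gamma_Q$ be the normalized restriction of $\gamma_k$ to $Q$, and let $m_Q=\mu\otimes\gamma_Q$. Since $\gamma_k(Q)\ge C^{-1}L^{-k}$,
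\[
\iint e^2\,dm_Q\,dm_Q\le CL^k\epsilon\le C\epsilon^{4/(k+4)}.
\]
Integrate \eqref{eq-point} against $m_Q\otimes m_Q$, and note that $|z-w|^2\le kL^{-2}$ on $Q\times Q$. We obtain
\begin{equation}\label{eq-slice}
\iint\big|d^2(\Psi p,\Psi q)-W(x,y)\big|\,dm_Q(p)\,dm_Q(q)\le C\epsilon^{2/(k+4)}.
\end{equation}
Let $Y$ be the support of $\Psi_*m_Q$, with this measure and the distance $d$. The image of $\mu\otimes\gamma_k\otimes\gamma_Q$ under the map
\[
(x,z,z')\longmapsto\big(\Psi(x,z),\,(\Psi(x,z'),z)\big)
\]
is a coupling of $M$ and $Y\times\GG^k$. By \eqref{eq-pyth} and \eqref{eq-slice}, its distortion is at most $C\epsilon^{2/(k+4)}$. This proves the first assertion.

Finally let $k=n$. Then $dU_x^*dU_x$ and $G(x)=dU_xdU_x^*$ have the same eigenvalues. Hence $\big||dU_x(v)|-|v|\big|\le|G(x)-I|\,|v|$ for all $v\in T_xM$. Taylor's formula along $c_{xy}$ gives, with $d=d(x,y)$,
\[
\big||U(x)-U(y)|-d\big|\le d\,|G(x)-I|+d^2\int_0^1|\nabla^2U|(c_{xy}(t))\,dt.
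\]
Multiply by $d+|U(x)-U(y)|$ and integrate. By the Cauchy-Schwarz inequality, \eqref{eq-seg}, \eqref{eq-small} and the moment bounds for $d$, we get $\iint|W|\le C\sqrt\epsilon$. By \eqref{eq-pyth}, the coupling of $M$ and $\GG^n$ given by $(x,z)\mapsto(\Psi(x,z),z)$ has distortion at most $C\sqrt\epsilon$.
\qed

\section{Appendix}

We prove Proposition \ref{prop-matrix} using two known facts. The first is Lieb's theorem \cite{Li} that the function
\[
\mathfrak f(A,B)=\int_0^\infty\tr\big(B(A+r)^{-1}B(A+r)^{-1}\big)\,dr
\]
is jointly convex in the positive definite matrix $A$ and the symmetric matrix $B$. It is a nonnegative quadratic form in $B$, namely the second derivative of $\tr(A\log A)$ in the direction $B$.

The second is Bismut's formula \cite[Section 2.2]{W}. Let $X_t$ be the diffusion generated by $\Delta_f$ starting at $x$. Under \eqref{eq-ric} there are random linear maps $Q_t:T_xM\to T_{X_t}M$ of operator norm at most $e^{-t}$ such that
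\[
d(P_tu)_x(v)=\mathbb E\big[du_{X_t}(Q_tv)\big]
\]
for all bounded $C^1$ functions $u$ with bounded gradient.

\medskip
\noindent{\it Proof of Proposition \ref{prop-matrix}.}
Since $|x\log x|\le1+x^2$, the functional $\Ent$ is continuous under $L^2$ convergence. So we may assume that $A$ is the sum of $\delta I$, $\delta>0$, and a smooth nonnegative matrix function with compact support. Put
\[
\mathcal F(A)=\sum_\alpha\mathfrak f\big(A,dA(e_\alpha)\big),
\]
where $\{e_\alpha\}$ is an orthonormal frame. Integration by parts gives $\frac d{dt}\Ent(P_tA)=-\int\mathcal F(P_tA)$, and $\Ent(P_tA)\to0$ as $t\to\infty$. By Bismut's formula and Jensen's inequality,
\[
\mathcal F(P_tA)(x)\le\mathbb E\sum_\alpha\mathfrak f\big(A(X_t),dA_{X_t}(Q_te_\alpha)\big)\le e^{-2t}P_t\mathcal F(A)(x).
\]
The same holds with $P_sA$ in place of $A$. Therefore
\[
\Ent(P_tA)=\int_0^\infty\!\!\int\mathcal F(P_{t+s}A)\,d\mu\,ds\le e^{-2t}\int_0^\infty\!\!\int\mathcal F(P_sA)\,d\mu\,ds=e^{-2t}\Ent(A).
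\]
\qed

\begin{thebibliography}{99}

\bibitem{A} S. Aryan, \emph{Spectral obstructions to contracting transport maps on curved spaces}, arXiv:2605.24705.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{Ba} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{BF} J. Bertrand and M. Fathi, \emph{Stability of eigenvalues and observable diameter in $\mathrm{RCD}(1,\infty)$ spaces}, J. Geom. Anal. 32 (2022).

\bibitem{Be} A. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

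\bibitem{CZ} X. Cheng and D. Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. 19 (2017); arXiv:1305.4116.

\bibitem{CMS} D. Cordero-Erausquin, R. McCann and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{CF} T. Courtade and M. Fathi, \emph{Stability of the Bakry-\'Emery theorem on $\rr^n$}, J. Funct. Anal. 279 (2020).

\bibitem{DF} G. De Philippis and A. Figalli, \emph{Rigidity and stability of Caffarelli's log-concave perturbation theorem}, Nonlinear Anal. 154 (2017), 59--70.

\bibitem{DM} W. Dudarov and D. Mikulincer, \emph{Geometric obstructions to Lipschitz transport between weighted Hessian $\mathrm{CD}(\kappa,\infty)$ manifolds}, arXiv:2606.11085.

\bibitem{GKKO} N. Gigli, C. Ketterer, K. Kuwada and S. Ohta, \emph{Rigidity for the spectral gap on $\mathrm{RCD}(K,\infty)$-spaces}, Amer. J. Math. 142 (2020), 1559--1594.

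\bibitem{Gr} R. M. Gray, \emph{Entropy and information theory}, 2nd ed., Springer, 2011.

\bibitem{He} F. He, \emph{Spectral bounds for $f$-Laplace-type operators with applications to Betti numbers on gradient Ricci shrinkers}, arXiv:2607.21959.

\bibitem{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014), 1543--1561.

\bibitem{J} M. Jaramillo, \emph{Fundamental groups of spaces with Bakry-Emery Ricci tensor bounded below}, arXiv:1309.6685.

\bibitem{LZZ} C. Li, H. Zhang and X. Zhang, \emph{Rigidity of eigenvalues of shrinking Ricci solitons}, arXiv:2405.10495.

\bibitem{LJL} H. Li, M. Junge and N. LaRacuente, \emph{Graph H\"ormander systems}, arXiv:2006.14578.

\bibitem{Li} E. H. Lieb, \emph{Convex trace functions and the Wigner-Yanase-Dyson conjecture}, Adv. Math. 11 (1973), 267--288.

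\bibitem{MO} C. H. Mai and S. Ohta, \emph{Quantitative estimates for the Bakry-Ledoux isoperimetric inequality}, Comment. Math. Helv. 96 (2021), 693--739.

\bibitem{Mi} E. Milman, \emph{Spectral estimates, contractions and hypercontractivity}, J. Spectr. Theory 8 (2018), 669--714.

\bibitem{Mo} F. Morgan, \emph{Manifolds with density}, Notices Amer. Math. Soc. 52 (2005), 853--858.

\bibitem{S} K.-T. Sturm, \emph{The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces}, Mem. Amer. Math. Soc. 290 (2023).

\bibitem{WZ} F. Wang and X. Zhu, \emph{Structure of spaces with Bakry-\'Emery Ricci curvature bounded below}, arXiv:1304.4490.

\bibitem{W} F.-Y. Wang, \emph{Analysis for diffusion processes on Riemannian manifolds}, World Scientific, 2014.

\end{thebibliography}

\end{document}
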